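\documentclass[a4paper,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[cal=cm,scr=boondoxo]{mathalfa}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ms}[1]{{\mathscr{#1}}}
\newcommand{\DE}{\mathrel{\mathop:}=}
\newcommand{\DD}{\mkern4mu\mathrm{d}}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf A short proof of the lower bound for Nevanlinna\\[1ex]
matrices with monotone angles}
\\[5mm]
{\small
\textbf{Abstract.}
J.~Reiffenstein proved a lower bound for the monodromy matrix of a Hamburger
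Hamiltonian with monotone angles, and used it to determine the growth of
Nevanlinna matrices of order larger than one half. We give a short and
elementary proof of his theorem under the same hypotheses.\\[1ex]
A telescoping identity and one summation by parts show that the Pr\"ufer angle
of a solution makes many turns. Each half-turn yields a real zero of an entry
of the monodromy matrix, and these zeroes force growth along the imaginary
axis. Beyond calculus and basic facts on linear differential equations, the
only result used without proof is Potter's bound for regularly varying
functions.}
\end{flushleft}

\section{Introduction}

This note is about the growth in $z$ of solutions of a \emph{canonical system}
\begin{equation}\label{sys}
y'(t)=zJH(t)y(t),\quad t\in(0,L),\qquad
J\DE\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
on a finite interval, where $H$ is a \emph{Hamburger Hamiltonian}: a step
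function, described below, whose values are orthogonal projections of rank one.
Such systems encode indeterminate Hamburger moment problems \cite{Kac99}. Up to
signs and arrangement, the monodromy matrix of the system and the Nevanlinna
matrix of the moment problem have the same entries. Their growth measures the
density of the eigenvalues of the corresponding Jacobi operators.

Classical lower bounds for this growth come from the moments or from the
leading coefficients of the orthogonal polynomials \cite{Liv39,BS14}. For upper
bounds see \cite{Rom17,PRW23}, and for a survey see \cite{RW25}. When the order
exceeds one half, these two kinds of estimates need not meet. Reiffenstein
\cite[Theorem~1.1]{Rei25} closed the gap for regularly varying data with
monotone angles by proving a new lower bound.

His proof, the only one known to us, has two layers. The first is a criterion
\cite[Lemma~2.1]{Rei25} that turns a partition of $(0,L)$ into many intervals
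with $\det\int H\gtrsim r^{-2}$ into a growth estimate. It is assembled from
three results of Langer, Reiffenstein and Woracek \cite{LRW24}, whose work
depends in turn on estimates for Weyl coefficients. The second layer produces
the partition. It uses a determinant inequality involving a permutation of the
indices, followed by a seven-step argument that constructs suitable
permutations and partition points and counts the latter.

We replace both layers by a direct argument, which needs no Weyl coefficients,
determinants, permutations or auxiliary partitions. For $z=r>0$ the polar angle
$\theta$ of a real solution satisfies
\[
2\theta'=r+r\cos(2\phi-2\theta),
\]
where $\phi$ is the angle of the Hamiltonian. We add up this equation with
weights for which the sum of the numbers $e^{2i\phi}$ telescopes. After
summation by parts, the oscillating term is controlled by the total variation
of $\theta$. As $\theta$ is monotone, this variation is the very quantity that
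we are estimating, and it can be moved to the left hand side.

The tools are classical. Counting eigenvalues by means of the Pr\"ufer angle is
the basis of oscillation theory. For canonical systems it is developed by
Remling and Scarbrough \cite[Section~2]{RS20}, who also apply it to monotone
angles in their study of semibounded systems. Telescoping an exponential sum
and then summing by parts is the idea behind the Kusmin--Landau inequality,
cf.\ \cite{Mor58}. Our contribution is the combination of these tools in
Proposition~\ref{prop}.

Subsection~\ref{SS11} contains the statements of Reiffenstein's theorem and of
this proposition. The proposition is proved in Subsection~\ref{SS21} and the
theorem in Subsection~\ref{SS22}. Subsection~\ref{SS23} records a boundary case
that is covered by the same inequality.

\subsection*{Hamburger Hamiltonians}

The data are \emph{lengths} $l_j>0$ and \emph{angles} $\phi_j\in\mathbb R$,
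$j\in\mathbb N$, subject to
\[
L\DE\sum_{j=1}^\infty l_j<\infty,\qquad
\Delta_j\DE\phi_{j+1}-\phi_j\notin\pi\mathbb Z.
\]
Finiteness of $L$ is known as the \emph{limit circle case}. With $x_0\DE0$,
$x_n\DE l_1+\dots+l_n$ and $\xi_\phi\DE(\cos\phi,\sin\phi)^\top$, the
Hamiltonian $H=H_{l,\phi}$ is
\[
H(t)\DE\xi_{\phi_j}\xi_{\phi_j}^\top,\qquad x_{j-1}\le t<x_j.
\]
The fundamental solution is determined on $[0,L]$ by
$\frac{d}{dt}W_H(t;z)J=zW_H(t;z)H(t)$ and $W_H(0;z)=I$. The \emph{monodromy
matrix} and its \emph{order} are
\[
W_H(z)=\big(w_{H,ij}(z)\big)_{i,j=1}^2\DE W_H(L;z),\qquad
\rho_H\DE\limsup_{r\to\infty}
\frac{\log\log\max_{|z|=r}\|W_H(z)\|}{\log r}.
\]

\subsection*{Notation and regular variation}

For nonnegative quantities, $f\lesssim g$ and $g\gtrsim f$ both mean that
$f\le Cg$ with a constant $C>0$, and $f\asymp g$ means
$f\lesssim g\lesssim f$. The constants never depend on $j$ or $r$.

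A measurable function $\ms a\colon[1,\infty)\to(0,\infty)$ is \emph{regularly
varying with index} $\alpha$ if $\ms a(\lambda x)/\ms a(x)\to\lambda^\alpha$ as
$x\to\infty$, for each $\lambda>0$. If $\alpha>0$, we put
\[
\ms a^-(r)\DE\sup\{t\ge1\mid\ms a(t)<r\}
\]
for large $r$. Potter's bound \cite[Theorem~1.5.6\,(iii)]{BGT89} says that for
every $\eta>0$ there is $X\ge1$ such that
\[
\frac{\ms a(t)}{\ms a(s)}\le
2\max\big\{(t/s)^{\alpha+\eta},(t/s)^{\alpha-\eta}\big\},\qquad s,t\ge X.
\]
We use it through three immediate consequences.
\begin{itemize}
\item[(R1)] $\ms a(t)=t^{\alpha+\mathrm o(1)}$ as $t\to\infty$. Hence, if
$\alpha>0$, then $\ms a^-(r)=r^{1/\alpha+\mathrm o(1)}$.
\item[(R2)] $\ms a(t)\asymp\ms a(s)$ for large $s$ and $s\le t\le2s$.
\item[(R3)] If $\alpha<0$, then $\ms a(t)\le2\ms a(s)$ for large $s$ and all
$t\ge s$.
\end{itemize}

\subsection{Main results in terms of lengths and angles}
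\label{SS11}

Our goal is the following theorem.

\begin{theorem}[{Reiffenstein \cite[Theorem~1.1]{Rei25}}]\label{main}
Let $H=H_{l,\phi}$ be a Hamburger Hamiltonian in limit circle case. Let
$\ms d_l$ and $\ms d_\phi$ be regularly varying functions whose respective
indices are $-\delta_l$ and $-\delta_\phi$, where $0<\delta_\phi<1$. Suppose
that, from some index on,
\begin{itemize}
\item[$\rhd$] $l_j\gtrsim\ms d_l(j)$ and
$|\phi_{j+1}-\phi_j|\asymp\ms d_\phi(j)$;
\item[$\rhd$] the sequence $(\phi_j)$ is monotone.
\end{itemize}
Then, for all sufficiently large $r$,
\begin{equation}\label{bound}
\log|w_{H,22}(ir)|\gtrsim
\ms m(r)\DE r\int_{[\ms d_\phi/\ms d_l]^-(r)}^\infty\ms d_l(x)\DD x,
\end{equation}
and consequently $\rho_H\ge\frac{1-\delta_\phi}{\delta_l-\delta_\phi}$.
\end{theorem}

We obtain it from an explicit inequality in which regular variation plays no
part.

\begin{proposition}\label{prop}
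Let $H=H_{l,\phi}$ be a Hamburger Hamiltonian in limit circle case, and let
$m\ge2$. Suppose that the increments $\Delta_j$, $j\ge m-1$, have a common sign
and satisfy $|\Delta_j|\le\frac\pi3$. Put
\[
\tau_j\DE|\tan\Delta_{j-1}+\tan\Delta_j|,\qquad j\ge m.
\]
If $r>0$ and $(c_j)_{j=m}^\infty$ satisfy
\begin{equation}\label{weights}
1\ge c_m\ge c_{m+1}\ge\dots\ge0,\qquad c_j\tau_j\le rl_j\quad(j\ge m),
\end{equation}
then
\[
\log|w_{H,22}(ir)|\ge\frac1{100}\sum_{j=m}^\infty c_j\tau_j-1.
\]
\end{proposition}

\section{Monotone angles and growth of the monodromy matrix}

\subsection{A lower estimate by means of the Pr\"ufer angle}
\label{SS21}

Let $y(t;z)$ be the transpose of the second row of $W_H(t;z)$. It solves
\eqref{sys} with $y(0;z)=(0,1)^\top$, and the second component of $y(L;z)$ is
$w_{H,22}(z)$. On $[0,L]\times\mathbb R$ the function $y$ is continuous, real
and nowhere zero. We can therefore write $y=\|y\|\,\xi_\theta$ there, with a
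continuous function $\theta(t;\lambda)$ satisfying
$\theta(0;\lambda)=\frac\pi2$. This is the \emph{Pr\"ufer angle}. Taking the
scalar product of \eqref{sys} with $J\xi_\theta$ gives
\begin{equation}\label{pruefer}
\frac{\partial\theta}{\partial t}(t;\lambda)
=\lambda\cos^2\big(\phi_j-\theta(t;\lambda)\big),\qquad x_{j-1}<t<x_j.
\end{equation}
In particular $\theta(t;0)=\frac\pi2$, and $\theta(\,\cdot\,;r)$ is
nondecreasing for $r>0$.

That rotation forces growth is a standard fact. We include the argument.

\begin{lemma}\label{rot}
For every $r>0$ we have $|w_{H,22}(ir)|^2\ge2^{\,\theta(L;r)/\pi-1}$.
\end{lemma}

\begin{proof}
Let $P_n(z)$ be the second component of $y(x_n;z)$. Since
$(J\xi_\phi\xi_\phi^\top)^2=0$, we have
$y(x_j;z)=(I+zl_jJ\xi_{\phi_j}\xi_{\phi_j}^\top)\,y(x_{j-1};z)$. Hence $P_n$ is
a polynomial with $P_n(0)=1$.

Its zeroes are real. Indeed, if $P_n(z)=0$, then \eqref{sys} gives
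\[
0=\big[y^*Jy\big]_0^{x_n}=(\bar z-z)\int_0^{x_n}y^*Hy\DD t.
\]
For nonreal $z$ this would imply $Hy=0$ a.e.\ on $(0,x_n)$. Then $y$ would be
constant on $[0,x_n]$ and $P_n(z)=1$, a contradiction.

As $\lambda$ runs from $0$ to $r$, the angle $\theta(x_n;\lambda)$ moves
continuously from $\frac\pi2$ to $\theta(x_n;r)$, and $P_n(\lambda)=0$ whenever
it is a multiple of $\pi$. So $P_n$ has at least
$\lfloor\theta(x_n;r)/\pi\rfloor$ zeroes in $(0,r]$. With the product extending
over all zeroes according to multiplicity, we get
\[
|P_n(ir)|^2=\prod_{P_n(\lambda)=0}\Big(1+\frac{r^2}{\lambda^2}\Big)
\ge2^{\,\theta(x_n;r)/\pi-1}.
\]
Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Write $\theta(t)\DE\theta(t;r)$ and $\Theta\DE\theta(L)-\frac\pi2$.

\medskip
{\it Step 1: A telescoping sum.}
The numbers $u_j\DE e^{i(\phi_j+\phi_{j+1})}/\cos\Delta_j$, $j\ge m-1$, have
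modulus at most $2$, and for $j\ge m$
\[
u_j=e^{2i\phi_j}(1+i\tan\Delta_j),\qquad
u_{j-1}=e^{2i\phi_j}(1-i\tan\Delta_{j-1}).
\]
Thus $u_j-u_{j-1}=\pm i\tau_je^{2i\phi_j}$, where $\pm$ is the common sign of
the increments. It follows that
\begin{equation}\label{tele}
S_n\DE\sum_{j=m}^n\tau_je^{2i\phi_j}\quad\text{satisfies}\quad
|S_n|=|u_n-u_{m-1}|\le4,\qquad n\ge m.
\end{equation}

{\it Step 2: Summation by parts.}
By \eqref{pruefer} and the mean value theorem,
\[
\theta(x_j)-\theta(x_{j-1})=rl_j\cos^2(\phi_j-\theta_j),
\]
where $\theta_j$ is a value taken by $\theta$ on $(x_{j-1},x_j)$. The sequence
$(\theta_j)$ is nondecreasing and stays in an interval of length $\Theta$. Put
$a_j\DE c_je^{-2i\theta_j}$. Since $rl_j\ge c_j\tau_j$, we have for $n\ge m$
\begin{equation}\label{split}
2\Theta\ge\sum_{j=m}^n2c_j\tau_j\cos^2(\phi_j-\theta_j)
=\sum_{j=m}^nc_j\tau_j+\RE\sum_{j=m}^na_j\tau_je^{2i\phi_j}.
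\end{equation}
The first condition in \eqref{weights} gives
$|a_j-a_{j+1}|\le(c_j-c_{j+1})+2(\theta_{j+1}-\theta_j)$. Together with
\eqref{tele}, this yields
\[
\bigg|\sum_{j=m}^na_j\tau_je^{2i\phi_j}\bigg|
=\bigg|a_nS_n+\sum_{j=m}^{n-1}(a_j-a_{j+1})S_j\bigg|
\le4(c_m+2\Theta)\le4+8\Theta.
\]
Inserting this in \eqref{split} and letting $n\to\infty$, we find
\begin{equation}\label{key}
\sum_{j=m}^\infty c_j\tau_j\le10\Theta+4\le10\,\theta(L;r).
\end{equation}
The assertion follows from Lemma~\ref{rot}, because
$\frac{\log2}{20\pi}>\frac1{100}$ and $\frac{\log2}2<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{SS22}

All that is left is to choose $m$ and the weights $c_j$.

\begin{proof}
The sequence $(\ms d_l(j))$ is summable because $(l_j)$ is, so
$\delta_l\ge1>\delta_\phi$ by (R1). Therefore $\ms g\DE\ms d_l/\ms d_\phi$ is
regularly varying with negative index, and (R1) gives
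\[
N\DE[\ms d_\phi/\ms d_l]^-(r)
=r^{\frac1{\delta_l-\delta_\phi}+\mathrm o(1)}\to\infty,\qquad r\to\infty.
\]
The increments $\Delta_j$ eventually have a common sign, and they tend to zero
since $\delta_\phi>0$. By (R2) we thus have $\tau_j\asymp\ms d_\phi(j)$ for
large $j$. Hence there is $\varepsilon\in(0,1]$ such that
$\varepsilon\ms g(j)\tau_j\le l_j$ for large $j$.

For sufficiently large $r$, set
\[
m\DE\lfloor N\rfloor+1,\qquad
c_j\DE\varepsilon r\min\{\ms g(m),\dots,\ms g(j)\},\quad j\ge m.
\]
As $m>N$, the definition of $N$ implies $r\ms g(m)\le1$. So \eqref{weights}
holds, and Proposition~\ref{prop} applies. By (R3) we have
$c_j\ge\frac12\varepsilon r\ms g(j)$. Using (R2) to compare sum and integral,
we obtain
\begin{equation}\label{sum}
\sum_{j=m}^\infty c_j\tau_j\gtrsim r\sum_{j=m}^\infty\ms d_l(j)
\asymp r\int_{m-1}^\infty\ms d_l(x)\DD x\ge\ms m(r).
\end{equation}
Finally, by (R2) and (R1),
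\[
\ms m(r)\ge r\int_N^{2N}\ms d_l(x)\DD x\asymp rN\ms d_l(N)
=r^{\frac{1-\delta_\phi}{\delta_l-\delta_\phi}+\mathrm o(1)}.
\]
Since $\delta_\phi<1$, this tends to infinity, so the additive constant in
Proposition~\ref{prop} can be absorbed. This proves \eqref{bound}, and the last
display then gives the bound for $\rho_H$.
\end{proof}

\subsection[The boundary case]{The case $\delta_l=\delta_\phi=1$}
\label{SS23}

The lower bound in \cite[Proposition~2.5]{Rei25} is obtained there by going
through the main proof a second time with modifications. Here it is another
instance of Proposition~\ref{prop}.

\begin{corollary}
Let $\nu>1$, and let $H=H_{l,\phi}$ have eventually monotone angles. If
$l_j\gtrsim j^{-1}(\log j)^{-\nu}$ and $|\phi_{j+1}-\phi_j|\asymp j^{-1}$ for
large $j$, then $\log|w_{H,22}(ir)|\gtrsim r^{1/\nu}$ for large $r$.
\end{corollary}

\begin{proof}
We have $\tau_j\asymp j^{-1}$ for large $j$. For a small fixed $\varepsilon>0$
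and large $r$, condition \eqref{weights} holds with
$m\DE\lceil\exp(r^{1/\nu})\rceil$ and $c_j\DE\varepsilon r(\log j)^{-\nu}$.
Moreover, $\sum_{j\ge m}c_j\tau_j\asymp r(\log m)^{1-\nu}\asymp r^{1/\nu}$.
\end{proof}

\begin{remark}
The proof also counts eigenvalues on each half-line separately. The
intermediate value argument from Lemma~\ref{rot}, applied at $t=L$, shows that
$w_{H,22}$ has at least $\lfloor\theta(L;r)/\pi\rfloor$ zeroes in $(0,r]$. In
the situation of Theorem~\ref{main}, this number is $\gtrsim\ms m(r)$ for large
$r$, by \eqref{key} and \eqref{sum}. The same bound holds for $[-r,0)$, since
replacing every $\phi_j$ by $-\phi_j$ preserves the hypotheses and turns
$w_{H,22}(z)$ into $w_{H,22}(-z)$.
\end{remark}

\end{document}
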